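\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\newcommand{\F}{{\mathbf F}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}

\title{A self-orthogonal $[n,n-36,16]$ code of length $n\geq 67$ has at most two automorphisms.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every self-orthogonal binary code $D$ of length $n\geq 67$, dimension at least $n-36$ and minimum distance at least $16$ is a shortening of an essentially unique extremal self-dual code of length $72$, and all automorphisms of $D$ extend to that code. The proof needs no computer. Together with the known results for length $72$ it shows that $\Aut(D)$ has order at most $2$ and is trivial for odd $n$. The recently announced exclusion of involutions in length $72$ makes $\Aut(D)$ trivial for all $n\geq 67$. For doubly-even codes the extension theorem holds in all lengths $24m-t$ with $0\leq t\leq 5$.
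\end{abstract}

\section{Introduction}

\IEEEPARstart{L}{et} $D\leq \F_2^n$ be a binary linear code with minimum distance $d(D)$. It is {\em self-orthogonal} if $D\subseteq D^{\perp}$, and {\em doubly-even} if the weight $\wt(c)$ of every codeword is a multiple of $4$. Doubly-even codes are self-orthogonal, and the self-dual ones among them are the {\em Type II} codes. A Type II code of length $24m$ has minimum distance at most $4m+4$ by \cite{MS} and is {\em extremal} if equality holds. Such codes are known only for $m=1,2$. The case $m=3$ has been open since Sloane raised it in \cite{Sloane}.

Feulner and Nebe \cite{FN} proved that the order of the automorphism group of an extremal code of length $72$ is $5$ or a divisor of $24$. Later work has reduced this list to the orders $1$ and $2$, and the exclusion of order $2$ has been announced. We strengthen these results by weakening their hypothesis: the code need not be self-dual or have length $72$. The main result is the following.

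\begin{theorem}\label{main}
Let $D\leq \F_2^n$ be self-orthogonal with
$$n\geq 67,\qquad \dim D\geq n-36,\qquad d(D)\geq 16 .$$
\begin{itemize}
\item[(a)] We have $n\leq 72$ and $\dim D=n-36$. The code $D$ arises from an extremal Type II code $C$ of length $72$ by shortening on a set $T$ of $72-n$ coordinates. Up to permutations of $T$ the code $C$ is unique, and $\Aut(D)$ is isomorphic to the stabiliser of $T$ in $\Aut(C)$.
\item[(b)] The group $\Aut(D)$ has order at most $2$. It is trivial if $n$ is odd.
\item[(c)] If no extremal code of length $72$ has an automorphism of order $2$, as announced in \cite{Tomar}, then $\Aut(D)$ is trivial for every $n\geq 67$.
\end{itemize}
\end{theorem}

We write $\Aut(D)$ for the group of coordinate permutations preserving $D$, and $\one$ for the all-ones vector of the appropriate length. The {\em shortened code} $C_T$ consists of the words of $C$ that vanish on $T$, with the coordinates in $T$ deleted. The coefficient of $z^j$ in a power series $F$ is $[z^j]F$, and $i=\sqrt{-1}$.

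For an extremal code $C$ of length $72$ the present state of knowledge is as follows. After \cite{FN}, further groups were excluded in \cite{Bo6,BDN,Bo8,YY}, which left $|\Aut(C)|\leq 5$. Baek and Kim \cite[Theorem 1.1]{BK} removed the orders $3$, $4$ and $5$, so that
\begin{equation}\label{known}
|\Aut(C)|\leq 2 .
\end{equation}
These results rest on computer searches. By Bouyuklieva \cite{Bou}, an involution in $\Aut(C)$ has no fixed points. As reported in \cite{BK}, a preprint of McGuire \cite{McGuire} also excludes order $3$, and a preprint of Tomar \cite{Tomar} announces $\Aut(C)=1$. We know these two preprints only through \cite{BK}, and our unconditional statements use neither.

For $n=72$, parts (b) and (c) of Theorem \ref{main} are these earlier results. The five lengths $67\leq n\leq 71$ are new as far as we know. They do not follow by merely adding coordinates, since a self-dual code built from $D$ could contain words of weight less than $16$, and since $D$ could have weights $\equiv 2\pmod 4$. The closest earlier statements are due to Rains \cite{Rains}: self-dual $[24m,12m,4m+4]$ codes are doubly-even, and self-dual $[24m-2,12m-1,4m+2]$ codes come from extremal codes of length $24m$. A reconstruction of the extremal code of length $72$ from a self-orthogonal $5$-design is given in \cite{HKM}.

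Theorem \ref{main} follows once we know that $D$ is doubly-even (Theorem \ref{main2}) and that a doubly-even code with these parameters has a unique extremal extension (Theorem \ref{main1}). We do not decide whether an extremal code of length $72$ exists, and we do not settle the lengths $n\leq 66$.

\section{The general setup.}\label{setup}

The tools in this section are standard; see \cite{RS} for background. We state them in the form needed later.

\subsection{Gluing.}

Let $m\geq 1$, $1\leq t\leq 5$ and $n=24m-t$, and let $T$ be the set of the last $t$ coordinates of $\F_2^{24m}$. The next lemma is an instance of the gluing theory of Conway and Pless \cite{CP}.

\begin{lemma}\label{glue}
Let $D\leq \F_2^n$ be doubly-even of dimension $12m-t$ with $\one\notin D$. Then there is a Type II code $C\leq \F_2^{24m}$ with $C_T=D$, and it is unique up to permutations of $T$. It has the form
$$C=\{(v,u(v))\mid v\in D^{\perp}\}$$
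for a linear surjection $u:D^{\perp}\to \F_2^T$ with kernel $D$.
\end{lemma}

\begin{IEEEproof}
The space $V:=D^{\perp}/D$ has dimension $t$, and the standard inner product induces a nondegenerate form on it. Since $\one\notin D$, some $v\in D^{\perp}$ has $v\cdot v=v\cdot\one=1$. So the form is not alternating, and $V$ has an orthonormal basis $v_1,\ldots,v_t$ by \cite{Albert}.

As $D$ is doubly-even, $q(v+D):=\wt(v)\bmod 4$ is a well-defined map $V\to\Z/4\Z$. It is additive on orthogonal vectors, and $q(v_j)=\pm1$. The MacWilliams identity gives
$$\sum_{v\in D^{\perp}} i^{\wt(v)}=\frac{1}{|D|}\sum_{c\in D}(1+i)^{n-\wt(c)}(1-i)^{\wt(c)}=(1+i)^n .$$
Dividing by $|D|=2^{12m-t}$ we get $\sum_{x\in V}i^{q(x)}=(1-i)^t$. If exactly $s$ of the $v_j$ have $q(v_j)=1$, the same sum equals
$$(1+i)^s(1-i)^{t-s}=i^s(1-i)^t .$$
Hence $s\in\{0,4\}$. If $s=4$, replace those four basis vectors by the four sums of three of them. The new basis is again orthonormal. So we may assume $q(v_j)=-1$ for all $j$.

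A sum of $w$ distinct basis vectors now has $q=-w$. Thus the elements with $q=-1$ are the $v_j$ and, if $t=5$, their sum. That sum is orthogonal to none of the $v_j$. Therefore $\{v_1,\ldots,v_t\}$ is the only orthonormal basis on which $q=-1$.

Let $u(v)$ be the coordinate vector of $v+D$ in this basis. Then $\wt(v)+\wt(u(v))\equiv0\pmod 4$. So the graph $C$ of $u$ is doubly-even of dimension $12m$, and $C_T=D$.

Conversely let $C'$ be a Type II code with $C'_T=D$. Its projection to the first $n$ coordinates is $(C'_T)^{\perp}=D^{\perp}$, which has dimension $12m$. So $C'$ is the graph of a linear map $u':D^{\perp}\to\F_2^T$ with kernel $D$. The induced bijection $V\to\F_2^T$ preserves inner products and satisfies $q=-\wt\circ\, u'$. The preimages of the unit vectors form an orthonormal basis with $q=-1$. Hence $u'$ and $u$ differ by a permutation of $T$.
\end{IEEEproof}

\subsection{Designs.}

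\begin{rem}\label{design}{\rm
Let $C$ be an extremal Type II code of length $24m$. By the theorem of Assmus and Mattson \cite{AM}, the supports of its $A>0$ words of weight $4m+4$ form a $5$-design. If $U\subseteq T$ and $|T|=t\leq5$, the number of these supports that meet $T$ exactly in $U$ is therefore
$$A\binom{24m-t}{4m+4-|U|}\Big/\binom{24m}{4m+4}>0 .$$
}\end{rem}

\subsection{Weight enumerators and shadows.}\label{enum}

Let $D\leq\F_2^n$ be self-orthogonal of dimension $k$. Then $c\mapsto\wt(c)/2 \bmod 2$ is linear on $D$. The {\em shadow} \cite{CS,RS}
$$\mathcal S:=\{v\in\F_2^n\mid v\cdot c\equiv \wt(c)/2 \!\!\pmod 2\mbox{ for all }c\in D\}$$
is a coset of $D^{\perp}$. It contains $0$ if and only if $D$ is doubly-even.

Put $W(y):=\sum_{c\in D}y^{\wt(c)}$. Denote the corresponding enumerators of $D^{\perp}$, $\mathcal S$ and $\one+D$ by
$$B(z)=\sum_j B_jz^j,\quad S(z)=\sum_j S_jz^j,\quad L(z)=\sum_j L_jz^j .$$
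The MacWilliams identity and its analogue for the shadow read
\begin{equation}\label{mw}
W\Big(\frac{1-z}{1+z}\Big)=\frac{2^kB(z)}{(1+z)^n},\qquad
W\Big(i\,\frac{1-z}{1+z}\Big)=\frac{2^kS(z)}{(1+z)^n},
\end{equation}
and clearly $W(1/z)=z^{-n}L(z)$. Since $\one+D\subseteq D^{\perp}$, we have
\begin{equation}\label{LB}
0\leq L_j\leq B_j\quad\mbox{for all } j .
\end{equation}

We also need Bachoc's MacWilliams identity for harmonic weight enumerators \cite{Bachoc}, in degree $1$. Let $C\leq\F_2^N$ be self-dual and let $f_1,\ldots,f_N$ be real numbers with sum $0$. Put $f(c):=\sum_{p\in\supp(c)}f_p$. Then
$$Z(x,y):=\sum_{c\in C}f(c)\,x^{N-1-\wt(c)}y^{\wt(c)-1}$$
is a homogeneous polynomial of degree $N-2$, and
\begin{equation}\label{harm}
Z(x+y,x-y)=-2^{N/2-1}Z(x,y).
\end{equation}

\subsection{Strategy of proof.}

We multiply a weight enumerator by a rational differential with poles only at $0,\infty,\pm1,\pm i$. By \eqref{mw} or \eqref{harm} each residue counts vectors of small weight, and the sum of all residues is zero. This is a form of the B\"urmann--Lagrange computations in \cite{MS} and \cite{Rains}. In Section \ref{DE} it shows that the code of Lemma \ref{glue} is extremal. In Section \ref{SE} it shows that the shadow contains $0$.

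\section{The doubly-even case.}\label{DE}

In this section $m\geq1$ is arbitrary. The first lemma holds for all Type II codes of length $24m$. For $m=1$ it is Koch's condition on the words of weight $4$, the analogue of Venkov's condition on Niemeier lattices; see \cite{EK} for a proof by harmonic weight enumerators. For minimum distance $4m$ it says that the minimum weight words form a $1$-design, which is known from \cite{MMN}. What matters here is that all its coefficients are positive.

\begin{lemma}\label{balance}
Let $C$ be a Type II code of length $24m$ and let $f$ be as in Section \ref{enum}. Then
$$\sum_{j=1}^{m}\binom{5m-j-1}{m-j}\sum_{c\in C,\ \wt(c)=4j}f(c)=0 .$$
\end{lemma}

\begin{IEEEproof}
The left hand side is the residue at $0$ of
$$\omega:=\frac{Z(1,y)\,dy}{\big(y(1-y^4)\big)^{4m}} .$$
All exponents in $Z(1,y)$ are $\equiv3\pmod 4$, so $\omega$ is invariant under $y\mapsto iy$. For $y=(1-z)/(1+z)$ we have
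$$y(1-y^4)=\frac{8z(1-z^4)}{(1+z)^6},\qquad dy=\frac{-2\,dz}{(1+z)^2},$$
and \eqref{harm} gives
$$Z(1,y)=-2^{12m-1}(1+z)^{2-24m}Z(1,z).$$
So $\omega$ is invariant under this substitution too. The two maps generate a group that is transitive on $\{0,\infty,\pm1,\pm i\}$, and $\omega$ has no other poles. The six residues are therefore equal. Their sum is $0$, so each of them vanishes.
\end{IEEEproof}

\begin{cor}\label{hit}
Let $C$ be a Type II code of length $24m$ and $T$ a set of at most five coordinates. If $d(C_T)\geq4m+4$, then $C$ is extremal.
\end{cor}

\begin{IEEEproof}
Put $f_p=1-|T|/(24m)$ for $p\in T$ and $f_p=-|T|/(24m)$ otherwise. A word $c\in C$ with $0<\wt(c)\leq4m$ cannot vanish on $T$, so
$$f(c)=|\supp(c)\cap T|-\frac{|T|\wt(c)}{24m}\geq1-\frac56>0 .$$
By Lemma \ref{balance} there is no such word.
\end{IEEEproof}

We can now prove the extension theorem.

\begin{theorem}\label{main1}
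Let $0\leq t\leq5$ and let $D\leq\F_2^{24m-t}$ be doubly-even with $\dim D\geq12m-t$ and $d(D)\geq4m+4$. Let $T$ be the set of the last $t$ coordinates of $\F_2^{24m}$. Then $\dim D=12m-t$, and $D=C_T$ for an extremal Type II code $C$ of length $24m$, which is unique up to permutations of $T$. Restriction is an isomorphism from the stabiliser of $T$ in $\Aut(C)$ onto $\Aut(D)$.
\end{theorem}

\begin{IEEEproof}
For $t=0$ take $C=D$. So let $t\geq1$.

Assume first that $\dim D=12m-t$ and $\one\notin D$. Lemma \ref{glue} provides $C$ and its uniqueness, and $C$ is extremal by Corollary \ref{hit}. By Remark \ref{design}, the coset of $D$ in $D^{\perp}$ on which $u$ takes the value $u_0\neq0$ contains a vector of weight $4m+4-\wt(u_0)$.

Next suppose that $\dim D=12m-t$ and $\one\in D$. Then $4$ divides the length, so $t=4$. Shortening $D$ at its last coordinate gives a code $D'$ of length $24m-5$ and dimension $12m-5$. Its length is odd, so $\one\notin D'$, and the previous paragraph applies to $D'$. The extension of $D'$ contains $\one$, so $u(\one)$ has weight $5$. Hence $\one+D'$ contains a vector of weight $4m-1$. Appending a $1$ gives a word of weight $4m$ in $D$, a contradiction.

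Now suppose that $\dim D>12m-t$, and choose a subcode $D'$ of dimension $12m-t$. By the two previous paragraphs every nontrivial coset of $D'$ in $D'^{\perp}$ contains a vector of weight less than $4m+4$. Since $D'<D\leq D'^{\perp}$, this contradicts $d(D)\geq4m+4$.

It remains to compare the groups. Extend $g\in\Aut(D)$ by the identity on $T$. Then $Cg$ is a Type II code with $(Cg)_T=D$. So $Cg\pi=C$ for some permutation $\pi$ of $T$, and restriction is surjective. An element of its kernel is a permutation $\pi$ of $T$ with $u(v)\pi=u(v)$ for all $v\in D^{\perp}$. Since $u$ is surjective, $\pi=1$.
\end{IEEEproof}

\begin{rem}\label{six}{\rm
The bound $t\leq5$ in Theorem \ref{main1} cannot be raised. Let $C$ be the extended Golay code and let $T$ consist of six points of an octad. Replace the restriction to $T$ of every codeword by its complement whenever it has odd weight. This is a linear map that preserves weights modulo $4$, so the result is a Type II code $C'$ with $C'_T=C_T$. A word of weight $4$ in $C'$ would come from an octad meeting $T$ in exactly five points. There is no such octad, so $C'$ is extremal. It does not arise from $C$ by permuting $T$, because words of weight $1$ on $T$ have been turned into words of weight $5$ on $T$.
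}\end{rem}

\section{The singly-even case.}\label{SE}

Let $D\leq\F_2^{67}$ be self-orthogonal with $\dim D=31$ and $d(D)\geq16$. We use the enumerators $W,B,S,L$ of Section \ref{enum}. Here $W$ is an even polynomial with $W(y)=1+O(y^{16})$. Moreover $B_0=1$, and $L_j=0$ for even $j$.

\begin{lemma}\label{residue}
Let $\alpha,\beta,\gamma$ be positive integers with $\alpha$ odd, $\alpha\leq15$ and $\alpha+2\beta+2\gamma=57$. Put
\begin{align*}
P(z)&:=(1-z^2)^{-\beta}(1+z^2)^{-\gamma},\\
Q(z)&:=(1-z)^{-\alpha}(1+z)^{-12}.
\end{align*}
Then
\begin{align*}
[z^{\alpha-1}]P={}&(-1)^{\beta}\,[z^{11}]\,LP
+2^{33-2\beta-\gamma}\,[z^{\beta-1}]\frac{BQ}{(1+z^2)^{\gamma}}\\
&+(-1)^{(\alpha-1)/2}\,2^{33-\beta-2\gamma}\,[z^{\gamma-1}]\frac{SQ}{(1+z^2)^{\beta}} .
\end{align*}
\end{lemma}

\begin{IEEEproof}
Consider $\omega:=y^{-\alpha}W(y)P(y)\,dy$. It is invariant under $y\mapsto-y$, so the residue theorem gives
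$$\Res_0\omega=-\Res_{\infty}\omega-2\Res_1\omega-2\Res_i\omega .$$
Since $\alpha-1<16$, the left hand side is $[z^{\alpha-1}]P$.

The substitution $y=1/z$ turns $\omega$ into
$$-(-1)^{\beta}z^{-12}L(z)P(z)\,dz .$$
For $y=(1-z)/(1+z)$ we have
$$1-y^2=\frac{4z}{(1+z)^2},\qquad 1+y^2=\frac{2(1+z^2)}{(1+z)^2}.$$
By \eqref{mw}, this substitution turns $\omega$ into
$$-2^{32-2\beta-\gamma}\,\frac{B(z)Q(z)}{z^{\beta}(1+z^2)^{\gamma}}\,dz .$$
The substitution $y=i(1-z)/(1+z)$ gives the same expression with $B$ replaced by $S$, with $\beta$ and $\gamma$ interchanged, and with the additional factor $i^{1-\alpha}=(-1)^{(\alpha-1)/2}$. Taking residues at $z=0$ proves the lemma.
\end{IEEEproof}

\begin{table*}[t]
\caption{The coefficients of $B_j$, $L_j$ and $S_j$ on the right hand sides of \eqref{I1}, \eqref{I2} and \eqref{I3}}
\label{coeff}
\centering
\begin{tabular}{c|c|rrrrrrrrrrrr}
Equation & $j$ & 0&1&2&3&4&5&6&7&8&9&10&11\\ \hline
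 & $B_j$ & 286&286&130&130&40&40&16&16&3&3&1&1\\
\eqref{I1} & $L_j$ & &312& &180& &48& &26& &4& &2\\
 & $S_j$ & 364&364&52&52&52&52&4&4&4&4&0&0\\ \hline
 & $B_j$ & 182&104&104&26&26&14&14&2&2&1&1&0\\
\eqref{I2} & $L_j$ & &0& &$-66$& &0& &$-11$& &0& &$-1$\\
 & $S_j$ & 182&104&104&26&26&14&14&2&2&1&1&0\\ \hline
 & $B_j$ & 3438&2106&1190&690&360&200&96&48&19&9&3&1\\
\eqref{I3} & $L_j$ & &246& &114& &37& &15& &3& &1\\
 & $S_j$ & $-2424$&$-1248$&$-800$&$-456$&$-216$&$-80$&$-48$&$-24$&$-8$&0&0&0\\ \hline
 & $B_j$ & 5466&3510&2282&1158&648&392&240&96&41&23&13&3\\
$2\cdot\eqref{I1}+8\cdot\eqref{I2}+\eqref{I3}$ & $L_j$ & &870& &$-54$& &133& &$-21$& &11& &$-3$\\
 & $S_j$ & $-240$&312&136&$-144$&96&136&72&0&16&16&8&0\\ \hline
\end{tabular}
\end{table*}

\begin{lemma}\label{ineq}
The code $D$ satisfies
$$5S_0+3S_3\geq5\,(1+B_2+B_4+B_6).$$
\end{lemma}

\begin{IEEEproof}
Put
$$G:=(1-z^4)^{-12}=1+12z^4+78z^8+364z^{12}+\cdots .$$
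We apply Lemma \ref{residue} with $(\alpha,\beta,\gamma)$ equal to $(13,12,10)$, $(13,11,11)$ and $(15,12,9)$. After doubling the first identity we obtain
\begin{align}
884={}&2[z^{11}]\,LG(1+z^2)^2+[z^{11}]\frac{BG(1+z^2)^2}{1-z}\notag\\
&+4[z^{9}]\frac{SG}{1-z},\label{I1}\\
286={}&-[z^{11}]\,LG(1-z^4)+[z^{10}]\frac{(B+S)G(1+z^2)}{1-z},\label{I2}\\
1170={}&[z^{11}]\,LG(1+z^2)^3+[z^{11}]\frac{BG(1+z^2)^3}{(1-z)^3}\notag\\
&-8[z^{8}]\frac{SG}{(1-z)^3}.\label{I3}
\end{align}
Table \ref{coeff} lists the coefficients. They can be checked by hand, since division by $1-z$ amounts to forming partial sums.

The left hand side of $2\cdot\eqref{I1}+8\cdot\eqref{I2}+\eqref{I3}$ is $5226$, and the right hand side is given by the last three rows of the table. The term $B_0=1$ contributes $5466$. By \eqref{LB},
$$1158B_3-54L_3,\qquad 96B_7-21L_7,\qquad 3B_{11}-3L_{11}$$
are nonnegative. The only other negative coefficients belong to $S_0$ and $S_3$. Dropping nonnegative terms we get
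$$240S_0+144S_3\geq240+2282B_2+648B_4+240B_6 ,$$
which implies the claim.
\end{IEEEproof}

\begin{rem}{\rm
As a check, let $D$ be a shortening of an extremal code of length $72$. Then $S=B$, $B_1=\cdots=B_{10}=0$ and $B_{11}=L_{11}=78$, the number of words of weight $16$ through five given points. These values satisfy \eqref{I1}, \eqref{I2} and \eqref{I3}, and they give equality in Lemma \ref{ineq}.
}\end{rem}

\begin{theorem}\label{main2}
Every self-orthogonal code of length $n\geq67$, dimension at least $n-36$ and minimum distance at least $16$ is doubly-even.
\end{theorem}

\begin{IEEEproof}
First let $D$ have length $67$ and dimension $31$, and suppose that $D$ is not doubly-even. Then $S_0=0$, so Lemma \ref{ineq} forces $s:=S_3\geq1$. Let $x_1,\ldots,x_s$ be the shadow vectors of weight $3$. The shadow is a coset of $D^{\perp}$, so $x_1+x_2,\ldots,x_1+x_s$ are $s-1$ distinct words of $D^{\perp}$. Their weights are $2$, $4$ or $6$. Lemma \ref{ineq} now gives $3s\geq5s$, a contradiction.

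In general a self-orthogonal code $E$ as in the theorem has $n-36\leq n/2$, so $n\leq72$. Suppose that $E$ is not doubly-even. Then half of its words have weight $\equiv2\pmod4$. Two words of weight at least $68$ are at distance at most $8$, so $E$ has at most one such word. Hence some $c\in E$ has $\wt(c)\equiv2\pmod4$ and $\wt(c)\leq67$. Shorten $E$ on $n-67$ coordinates where $c$ vanishes. The result has dimension at least $31$. A subcode of dimension $31$ containing the shortened word $c$ contradicts the first paragraph.
\end{IEEEproof}

\section{The automorphism group.}

\begin{IEEEproof}[Proof of Theorem \ref{main}]
Self-orthogonality gives $n\leq72$, and $D$ is doubly-even by Theorem \ref{main2}. So (a) is Theorem \ref{main1} with $m=3$ and $t=72-n$.

By \eqref{known} the stabiliser of $T$ in $\Aut(C)$ has order at most $2$. If it has order $2$, it is generated by an involution without fixed points \cite{Bou}. Then $T$ is a union of $2$-cycles and $n$ is even. This proves (b). Under the hypothesis of (c), inequality \eqref{known} gives $\Aut(C)=1$, and hence $\Aut(D)=1$.
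\end{IEEEproof}

The result carries over to minimum distance $14$.

\begin{cor}
Let $E\leq\F_2^n$ be self-orthogonal with $n\geq67$, $\dim E\geq n-35$ and $d(E)\geq14$. Then parts (b) and (c) of Theorem \ref{main} hold for $\Aut(E)$.
\end{cor}

\begin{IEEEproof}
The doubly-even words of $E$ form a subcode $D$ of index at most $2$ with $d(D)\geq16$. So Theorem \ref{main} applies to $D$, and $\Aut(E)\leq\Aut(D)$.
\end{IEEEproof}

Shortening an extremal code on five coordinates and Theorem \ref{main}(a) together give a reformulation of Sloane's question.

\begin{cor}
An extremal Type II code of length $72$ exists if and only if a self-orthogonal $[67,31,16]$ code exists. There is no self-orthogonal code of length $67$, dimension $32$ and minimum distance at least $16$.
\end{cor}

\begin{rem}{\rm
Theorem \ref{main}(b) needs some lower bound on $n$. Repeating each coordinate of the extended Golay code twice gives a self-orthogonal $[48,12,16]$ code that admits the Mathieu group $M_{24}$. We do not know the smallest admissible bound. The present method stops at $n=67$: for $|T|=6$ the estimate in Corollary \ref{hit} permits words of weight $12$ that meet $T$ in a single point, and by Remark \ref{six} the gluing is no longer unique.
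}\end{rem}

\end{document}
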